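\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\topo}{\mathbb T}
\newcommand{\ext}{\trianglelefteq}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Finite topologies and the lexicographic product]{The internal coproduct of finite topologies and the lexicographic product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the internal coproduct of Fauvet, Foissy and Manchon on finite topologies is coassociative: in a suitable triangular basis of the dual space, its transpose is the lexicographic product of quasi-orders. The same basis yields the counit and the compatibilities with the product, the external coproduct and linear extensions.
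\end{abstract}

\maketitle

\section{Introduction}

Since Alexandroff \cite{Al}, finite topological spaces have been studied through their quasi-orders. Foissy, Malvenuto and Patras organized them into Hopf algebras \cite{FMP,FM}. Guided by Ecalle's mould composition, Fauvet, Foissy and Manchon \cite{FFM} then found a second, internal coproduct
\[
\Gamma(\T)=\sum_{\cS}\cS\otimes\T/\cS,
\]
where $\cS$ runs over the admissible refinements of $\T$. Their main theorem \cite[Theorem 7]{FFM} states that $\Gamma$ is coassociative.

The original proof matches the terms of the two iterated coproducts. It shows that admissibility is transitive, that quotients can be taken in stages, and, in its longest step, that the admissible refinements of $\T/\cS$ correspond bijectively to an interval of admissible refinements of $\T$. The construction was later recast in terms of equivalence relations by Foissy \cite{Fo1,Fo2}, and of decomposition spaces by Cebrian and Forero \cite{CF}. The shortest earlier route known to us is that of Fl{\o}ystad and Manchon \cite[Sections 2 and 3]{FlM2}, who use supporting hyperplanes to establish the analogous bijection for the faces of a polyhedral cone. To return from there to $\Gamma$, one still needs the correspondence between quasi-orders and cones, and the identification of faces with admissible refinements \cite{St,PRW,FlM1}.

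In the proof given here, admissibility and quotients are never iterated, and no geometry is used. To each topology $\cP$ on a finite set $X$ we attach a linear form $\zeta_\cP$ with values $0$ and $1$ on topologies. These forms are a basis by triangularity, and
\[
(\zeta_\cP\otimes\zeta_\cQ)\circ\Gamma=\zeta_{\cQ*\cP},
\]
where $\cQ*\cP$ means ``compare by $\cQ$, and break ties by $\cP$''. Since breaking ties is associative, $\Gamma$ is coassociative. The whole argument consists of Lemmas \ref{lex} and \ref{key} and the proof of Theorem \ref{main}, and it quotes no result from the works above. The rest of the text shows that the compatibility theorems of \cite{FFM} follow from the same formula.

We have not found this formula in the literature, but its ingredients have precedents. The closest in method is \cite{FFM2}, where the axioms of an operad of posets are reduced to those of a set operad by a triangular change of basis. Obtaining an internal coproduct from a lexicographic order is the idea of the product of alphabets for quasi-symmetric functions, which Foissy adapted to polynomial realizations of graphs and quasi-posets \cite{Fo3}. The operation $*$ is classical in the theory of preferences \cite{ARS}, and for total quasi-orders it is the Tits product \cite{AM}. Finally, Lemma \ref{key} extends to arbitrary $\cQ$ an argument made for total $\cQ$ in the proof of \cite[Theorem 16]{FFM}, and the map $\cQ\mapsto\T_\cQ$ occurring in it is one half of the Galois connection of \cite{FlM1,FlM2}.

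\medskip
Let us fix the notation. For a topology $\T$ on a finite set $X$, write $x\le_\T y$ when $y$ belongs to every open set containing $x$. Each quasi-order on $X$ comes from exactly one topology, whose open sets are its upper sets. \emph{We identify a topology with the graph of its quasi-order}, so that the symbols $\subset$, $\cap$, $\cup$ between topologies always refer to subsets of $X\times X$. Thus $\cS\subset\T$ says that $\cS$ is finer than $\T$, and $\T|_Y=\T\cap(Y\times Y)$ is the topology induced on $Y$. We denote the opposite relation by $\overline\T$ and put
\[
e(\T)=\T\cap\overline\T.
\]
This equivalence relation is also written $\sim_\T$, and its classes are called the classes of $\T$. We write $x<_\T y$ when $x\le_\T y$ and $x\not\sim_\T y$.

\section{Extensions and admissible topologies}

All topologies in this section are on the same finite set $X$.

\begin{defn}
We say that $\cP$ \emph{extends} $\T$, and write $\T\ext\cP$, if for all $x,y\in X$,
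\[
x<_\T y\Longrightarrow x<_\cP y
\qquad\text{and}\qquad
x\sim_\T y\Longrightarrow x\sim_\cP y.
\]
Equivalently,
\begin{equation}\label{ext}
\T\subset\cP\qquad\text{and}\qquad \T\cap e(\cP)=e(\T).
\end{equation}
\end{defn}

The \emph{lexicographic product} $\cQ*\cP$ is the relation given by
\[
x\le_{\cQ*\cP}y\iff x<_\cQ y\ \text{ or }\ (x\sim_\cQ y\text{ and }x\le_\cP y).
\]
It compares two points as $\cP$ does if they lie in one class of $\cQ$, and as $\cQ$ does otherwise. We also put
\[
\T_\cQ=\T\cap e(\cQ).
\]
This is a quasi-order, being an intersection of two quasi-orders.

\begin{lem}\label{lex}
The product $*$ makes the topologies on $X$ a monoid, with unit the coarse topology $X\times X$. Moreover,
\begin{equation}\label{lexext}
\T\ext\cQ*\cP\iff \T\subset\cQ\ \text{ and }\ \T_\cQ\ext\cP.
\end{equation}
\end{lem}

\begin{proof}
The relation $\cQ*\cP$ is reflexive and contained in $\cQ$. If $x\le_{\cQ*\cP}y\le_{\cQ*\cP}z$, then either $x<_\cQ z$, or the three points lie in one class of $\cQ$ and $x\le_\cP y\le_\cP z$. So it is transitive. Both bracketings of $\cR*\cQ*\cP$ compare two points as does the first of $\cR,\cQ,\cP$ for which they are not equivalent, and make them equivalent if there is none. This gives associativity, and the unit is clear.

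Both sides of \eqref{lexext} imply $\T\subset\cQ$, so assume this inclusion and let $x\le_\T y$. If $x\not\sim_\cQ y$, then $x<_\T y$ and $x<_{\cQ*\cP}y$, so this pair imposes no condition. The other pairs are those of $\T_\cQ$. Each lies in a class of $\cQ$, where $\T$ agrees with $\T_\cQ$ and $\cQ*\cP$ agrees with $\cP$.
\end{proof}

We now recall the definitions of \cite{FFM}. For $\cS\subset\T$, the \emph{quotient} $\T/\cS$ is the transitive closure of $\T\cup\overline\cS$, again a topology on $X$. In particular $\cS/\cS$ is the equivalence relation generated by $\cS$, whose classes are the connected components of $\cS$.

\begin{defn}[\cite{FFM}]
A topology $\cS\subset\T$ is \emph{$\T$-admissible} if $\cS$ and $\T$ agree on every $\cS$-connected subset, and $\T/\cS$ and $\cS/\cS$ have the same classes. We denote the set of these topologies by $\Adm(\T)$.
\end{defn}

It is enough to test the first condition on the connected components, so the two conditions read
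\begin{equation}\label{adm}
\T\cap(\cS/\cS)=\cS\qquad\text{and}\qquad e(\T/\cS)=\cS/\cS.
\end{equation}
The next lemma is the only property of admissibility needed for coassociativity.

\begin{lem}\label{key}
For any topologies $\cS,\T,\cQ$ on $X$,
\[
\cS\in\Adm(\T)\ \text{ and }\ \T/\cS\ext\cQ
\quad\iff\quad
\T\subset\cQ\ \text{ and }\ \cS=\T_\cQ.
\]
\end{lem}

\begin{proof}
Assume the left side. Then $\T\subset\T/\cS\subset\cQ$, and \eqref{ext} and \eqref{adm} give
\[
\T_\cQ=\T\cap(\T/\cS)\cap e(\cQ)=\T\cap e(\T/\cS)=\T\cap(\cS/\cS)=\cS.
\]

Assume the right side. Then $\cQ$ contains $\T$ and $\overline\cS$, hence $\T/\cS$. We claim that
\[
\cS/\cS\ \subset\ e(\T/\cS)\ \subset\ (\T/\cS)\cap e(\cQ)\ \subset\ \cS/\cS.
\]
The first two inclusions follow from $\cS/\cS\subset\T/\cS\subset\cQ$ and the symmetry of $\cS/\cS$. For the third, take a chain from $x$ to $y$ with steps in $\T\cup\overline\cS$, where $x\sim_\cQ y$. It is weakly increasing for $\cQ$, so it stays in one class of $\cQ$. Its steps in $\T$ therefore belong to $\T\cap e(\cQ)=\cS$, whence $(x,y)\in\cS/\cS$.

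All three inclusions are thus equalities. The first is the second condition of \eqref{adm}, and the second gives $\T/\cS\ext\cQ$. Intersecting the third with $\T$ gives the first condition of \eqref{adm}.
\end{proof}

\section{The algebraic structures in a triangular basis}

\subsection{The internal coproduct}

Let $K$ be any field, and let $\topo_X$ be the $K$-vector space with basis the topologies on $X$. With relabelling, these spaces form a linear species $\topo$. The internal coproduct is the linear map $\Gamma:\topo_X\to\topo_X\otimes\topo_X$ given by
\[
\Gamma(\T)=\sum_{\cS\in\Adm(\T)}\cS\otimes\T/\cS.
\]
For each topology $\cP$ on $X$, define $\zeta_\cP\in\topo_X^*$ by
\[
\zeta_\cP(\T)=\begin{cases}1&\text{if }\T\ext\cP,\\0&\text{otherwise.}\end{cases}
\]
We have $\T\ext\T$, and $\T\ext\cP$ implies $\T\subset\cP$. If the topologies are listed by increasing size of their graphs, the square matrix $(\zeta_\cP(\T))$ is therefore unitriangular. Hence \emph{the forms $\zeta_\cP$ are a basis of $\topo_X^*$}.

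\medskip
\noindent\textbf{Example.} On $X=\{a,b\}$ there are four topologies: the discrete one $\mathcal D$, the coarse one $\mathcal C$, and the chains $\mathcal A=(a<b)$ and $\mathcal B=(b<a)$. The first two are group-like, and
\[
\Gamma(\mathcal A)=\mathcal A\otimes\mathcal C+\mathcal D\otimes\mathcal A,
\qquad
\Gamma(\mathcal B)=\mathcal B\otimes\mathcal C+\mathcal D\otimes\mathcal B.
\]
Here $\zeta_\cP$ equals $1$ on $\cP$ and on $\mathcal D$, and $0$ elsewhere. One finds $(\zeta_{\mathcal A}\otimes\zeta_{\mathcal B})\circ\Gamma=\zeta_{\mathcal B}$, while $\mathcal B*\mathcal A=\mathcal B$.

\begin{thm}\label{main}
For all topologies $\cP,\cQ$ on $X$,
\begin{equation}\label{dualGamma}
(\zeta_\cP\otimes\zeta_\cQ)\circ\Gamma=\zeta_{\cQ*\cP}.
\end{equation}
Consequently $\Gamma$ is coassociative, with counit $\varepsilon=\zeta_{X\times X}$.
\end{thm}

\begin{proof}
By Lemma \ref{key}, the sum
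\[
(\zeta_\cP\otimes\zeta_\cQ)\Gamma(\T)=\sum_{\cS\in\Adm(\T)}\zeta_\cP(\cS)\,\zeta_\cQ(\T/\cS)
\]
equals $\zeta_\cP(\T_\cQ)$ if $\T\subset\cQ$, and $0$ otherwise. By \eqref{lexext}, this is $\zeta_{\cQ*\cP}(\T)$, which proves \eqref{dualGamma}. Applying it twice, we get
\begin{align*}
(\zeta_\cP\otimes\zeta_\cQ\otimes\zeta_\cR)\circ(\Gamma\otimes\Id)\circ\Gamma&=\zeta_{\cR*(\cQ*\cP)},\\
(\zeta_\cP\otimes\zeta_\cQ\otimes\zeta_\cR)\circ(\Id\otimes\Gamma)\circ\Gamma&=\zeta_{(\cR*\cQ)*\cP}.
\end{align*}
The right sides agree, and the forms $\zeta_\cP\otimes\zeta_\cQ\otimes\zeta_\cR$ are a basis of the dual of $\topo_X^{\otimes3}$. So $\Gamma$ is coassociative. Likewise $\zeta_{X\times X}$ is a counit, because $X\times X$ is the unit of $*$.
\end{proof}

By \eqref{ext}, $\varepsilon(\T)=1$ exactly when $\T$ is an equivalence relation, as in \cite{FFM}. It is immediate from the definitions that $\Gamma$ and $\varepsilon$ respect relabelling and the involution $\T\mapsto\overline\T$.

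\subsection{The product and the external coproduct}

Let $X=X_1\sqcup X_2$. The product $m:\topo_{X_1}\otimes\topo_{X_2}\to\topo_X$ is the disjoint union $\T_1\otimes\T_2\mapsto\T_1\cup\T_2$. The external coproduct $\Delta$ is the sum, over all such decompositions of $X$, of the maps
\[
\Delta_{X_1,X_2}(\T)=\begin{cases}\T|_{X_1}\otimes\T|_{X_2}&\text{if $X_2$ is open for $\T$},\\0&\text{otherwise.}\end{cases}
\]
For topologies $\cP_i$ on $X_i$, let $\cP_1\downarrow\cP_2=\cP_1\cup\cP_2\cup(X_1\times X_2)$ be their ordinal sum.

\begin{lem}\label{dual}
For all topologies $\cP$ on $X$ and $\cP_i$ on $X_i$,
\begin{equation}\label{dualrest}
\zeta_\cP\circ m=\zeta_{\cP|_{X_1}}\otimes\zeta_{\cP|_{X_2}},
\qquad
(\zeta_{\cP_1}\otimes\zeta_{\cP_2})\circ\Delta_{X_1,X_2}=\zeta_{\cP_1\downarrow\cP_2}.
\end{equation}
\end{lem}

\begin{proof}
Two points comparable for $\T_1\cup\T_2$ lie in the same $X_i$, which gives the first formula. Next, $\T\ext\cP_1\downarrow\cP_2$ means that $\T|_{X_i}\ext\cP_i$ for $i=1,2$ and that $\T$ does not meet $X_2\times X_1$. The last condition says that $X_2$ is open.
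\end{proof}

The following statement gathers Propositions 9 and 10 and Theorem 11 of \cite{FFM}.

\begin{thm}\label{compat}
The coproduct $\Delta$ is coassociative, both $\Gamma$ and $\Delta$ are multiplicative, and
\begin{equation}\label{coint}
(\Id\otimes\Delta)\circ\Gamma=m^{1,3}\circ(\Gamma\otimes\Gamma)\circ\Delta,
\end{equation}
where $m^{1,3}(a\otimes b\otimes c\otimes d)=m(a\otimes c)\otimes b\otimes d$.
\end{thm}

\begin{proof}
Compose each identity with tensor products of the basis forms, and use \eqref{dualGamma} and \eqref{dualrest}. The coassociativity of $\Delta$ becomes the associativity of $\downarrow$. The multiplicativity of $\Gamma$ and of $\Delta$ follow respectively from
\[
(\cQ*\cP)|_Y=\cQ|_Y*\cP|_Y,
\qquad
(\cP_1\downarrow\cP_2)|_Y=\cP_1|_{Y\cap X_1}\downarrow\cP_2|_{Y\cap X_2},
\]
which hold for all $Y\subset X$ by definition. Composed with $\zeta_\cP\otimes\zeta_{\cQ_1}\otimes\zeta_{\cQ_2}$, the $(X_1,X_2)$-component of \eqref{coint} becomes
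\[
(\cQ_1\downarrow\cQ_2)*\cP=(\cQ_1*\cP|_{X_1})\downarrow(\cQ_2*\cP|_{X_2}).
\]
This holds because both sides put $X_1$ strictly below $X_2$ and induce $\cQ_i*\cP|_{X_i}$ on $X_i$.
\end{proof}

\subsection{Forgetting the labels}

Let $\mathcal H$ be the vector space with basis the homeomorphism classes of finite spaces. Write $c(\T)$ for the number of classes of $\T$, and $k(\T)$ for its number of connected components. We recover \cite[Theorem 12]{FFM}.

\begin{cor}
$(\mathcal H,m,\Delta)$ is a commutative connected Hopf algebra graded by the number of points, $(\mathcal H,m,\Gamma)$ is a commutative bialgebra graded by $d=c-k$, and \eqref{coint} holds in $\mathcal H$.
\end{cor}

\begin{proof}
All the maps respect relabelling, so Theorems \ref{main} and \ref{compat} pass to $\mathcal H$. The unit is the empty space, the counit of $\Delta$ is the coefficient of the empty space, and $\varepsilon$ is multiplicative by \eqref{dualrest}. A graded connected bialgebra has an antipode.

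It remains to check the degree $d$, which is additive on disjoint unions. Let $\cS\in\Adm(\T)$. By \eqref{adm} we have $c(\T/\cS)=k(\cS)$, and also $e(\T)\subset\T\cap e(\T/\cS)=\cS$, so that $c(\cS)=c(\T)$. From $\T\subset\T/\cS\subset\T/\T$ we get $k(\T/\cS)=k(\T)$. Hence $d(\cS)+d(\T/\cS)=d(\T)$.
\end{proof}

\section{Set compositions as total quasi-orders}

We identify a set composition $C=(X_1,\ldots,X_n)$ of $X$ with the total quasi-order whose classes are $X_1<\cdots<X_n$. Let $\mathbb{SC}_X$ be the vector space with basis these compositions. The species $\mathbb{SC}$ carries three operations of its own \cite[Section 5.2]{FFM}. The product of compositions of disjoint sets is the sum of all compositions of the union which restrict to the given ones. The external coproduct $\Delta$ is deconcatenation. The internal coproduct is
\[
\rho(C)=\sum C|_{Y_1}\cdots C|_{Y_p}\otimes(Y_1,\ldots,Y_p),
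\]
summed over the compositions $(Y_1,\ldots,Y_p)$ obtained by merging consecutive blocks of $C$.

The linear extensions of $\T$ in the sense of \cite{FFM} are exactly the compositions $C$ with $\T\ext C$. Let $L(\T)\in\mathbb{SC}_X$ be their sum.

\begin{thm}[{\cite[Theorem 16]{FFM}}]
The map $L:\topo\to\mathbb{SC}$ is surjective and multiplicative, and
\[
\Delta\circ L=(L\otimes L)\circ\Delta,\qquad \rho\circ L=(L\otimes L)\circ\Gamma.
\]
\end{thm}

\begin{proof}
A total quasi-order is its own only extension, so $L$ is surjective. Let $(\delta_C)$ be the basis of $\mathbb{SC}_X^*$ dual to the compositions. By definition, $\delta_C\circ L=\zeta_C$.

Total quasi-orders are stable under restriction, $\downarrow$ and $*$. The tensor $C'\otimes C''$ occurs in $\rho(C)$, and then with coefficient $1$, exactly when $C''$ arises by merging consecutive blocks of $C$, and $C$ agrees with $C'$ on each block of $C''$. This says that $C=C''*C'$. Hence
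\[
(\delta_{C'}\otimes\delta_{C''})\circ\rho\circ L
=\delta_{C''*C'}\circ L
=\zeta_{C''*C'}
=(\delta_{C'}\otimes\delta_{C''})\circ(L\otimes L)\circ\Gamma
\]
by \eqref{dualGamma}, which proves the last identity. The definitions of the product and of $\Delta$ on $\mathbb{SC}$ say precisely that \eqref{dualrest} holds for compositions with $\delta$ in place of $\zeta$. The other two assertions therefore follow in the same way from Lemma \ref{dual}.
\end{proof}

\section{Outlook}

Theorem \ref{main} also determines the algebra dual to $(\topo_X,\Gamma)$: it is the opposite of the algebra of the monoid of quasi-orders on $X$ under $*$. The transpose of $L$ is then induced by the inclusion of the Tits monoid. Since $\cQ*\cQ=\cQ$ and $\cQ*\cP*\cQ=\cQ*\cP$, the monoid of quasi-orders is a left regular band. The representation theory of such monoids is well developed \cite{Br,MSS}, and it would be interesting to see what it says about the comodules over $\topo_X$ and about the composition of quasi-ormoulds.

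\end{document}
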